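\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}

\newtheorem{pr}{Proposition}
\newtheorem{theo}[pr]{Theorem}
\newtheorem{Le}[pr]{Lemma}
\newtheorem{Rem}[pr]{Remark}

\begin{document}
\title{Monotonicity in temperature of the Edwards-Anderson parameter and of the Parisi measure in the Sherrington-Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Parisi measure of the Sherrington-Kirkpatrick model is expected to move towards larger overlaps when the system is cooled. Outside the replica symmetric phase, this has been established for its second moment in zero field. We prove that, in every fixed external field, the Parisi measure increases with the inverse temperature in the increasing convex order. Moreover, the largest point of its support, the Edwards-Anderson parameter, is strictly increasing as soon as it is positive. The proof uses the magnetization as space variable in the Parisi equation, together with a Liapunov functional for the linearized optimality conditions.
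\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction.}\label{intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

At inverse temperature $\beta>0$ and in an external field $h\ge 0$, the Sherrington-Kirkpatrick (SK) model \cite{SK} has the partition function
\[
Z_N=\sum_{\sigma\in\{-1,1\}^N}\exp\Big(\frac{\beta}{\sqrt N}\sum_{i<j}g_{ij}\sigma_i\sigma_j+\beta h\sum_i\sigma_i\Big),
\]
the $g_{ij}$ being independent standard Gaussian variables. Given a probability measure $\mu$ on $[0,1]$, put $\gamma(q):=\beta\,\mu([0,q])$ and let $\Phi$ solve
\begin{eqnarray}
\label{pde}
\partial_q\Phi+\tfrac12\left(\Phi_{xx}+\gamma\,\Phi_x^2\right)&=&0\;\;\mbox{ in }\;\;(0,1)\times\RR,\\
\label{term}
\Phi(1,x)&=&\beta^{-1}\log\cosh(\beta x)\;\;\mbox{ for }\;\;x\in\RR.
\end{eqnarray}
According to the Parisi formula \cite{Gu,Par,Ta06}, the limit of $(\beta N)^{-1}\EE\log Z_N$ is the minimum over $\mu$ of
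\begin{equation}\label{func}
\frac{\log 2}{\beta}+\Phi(0,h)-\frac12\int_0^1 q\,\gamma(q)\,dq .
\end{equation}
The minimizer is unique \cite{AC2} and is called the Parisi measure. We keep $h$ fixed throughout and denote this measure by $\mu_\beta$. In Parisi's theory it describes the overlap of two configurations drawn from the Gibbs measure. The largest point $q_+(\beta)$ of its support is the Edwards-Anderson parameter, which measures how frozen the spins are within one pure state.

Cooling should increase overlaps. Auffinger and Chen \cite{AC3} raised the question of a stochastic monotonicity of $\mu_\beta$ with respect to $\beta$, and proved that $\int q^2\,d\mu_\beta$ is non-decreasing when $h=0$ \cite[Proposition~1]{AC3}. Their argument is a concavity property of the free energy, and it is tied to the one moment which appears in the derivative of the free energy. In the replica symmetric phase, where $\mu_\beta$ is a Dirac mass, monotonicity follows from the Lata\l a-Guerra lemma \cite{Ta11}. The function entering the optimality condition for \eqref{func} is also known to be monotone in $\mu$ \cite{Pan} and, for $h=0$, in $\beta$ \cite{AC3}, but this does not tell in which direction the minimizer moves. The structure of $\mu_\beta$ at a fixed temperature was determined recently by Lopatto \cite{L1,L2}, who showed that its support is always an interval, and H.-B.~Chen \cite{Ch} proved that $q_+\to1$ as $\beta\to\infty$ for $h=0$. To our knowledge, it has remained open whether $q_+$ is monotone once replica symmetry is broken, although numerical solutions leave little doubt about it \cite{CR}.

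We answer this question and obtain an ordering of the whole measures. Let $h\ge0$ and $0<\beta<\beta'$, with $\beta'>1$ if $h=0$. We show that
\begin{equation}\label{res1}
q_+(\beta)<q_+(\beta')
\end{equation}
and
\begin{equation}\label{res2}
\int F\,d\mu_\beta\le\int F\,d\mu_{\beta'}\;\;\mbox{ for every non-decreasing convex function }F .
\end{equation}
Every moment of order at least one is in fact strictly increasing. The convexity of $F$ is needed in our argument: we do not prove monotonicity for the usual stochastic order.

In Section~\ref{cv} we take the magnetization $\Phi_x$ as space variable, so that the unknown $\gamma$ enters the equation only through a term which is constant in space. There we also derive the pointwise bounds required later on, building on the results of \cite{L1,L2}. Section~\ref{diff} shows that $\mu_\beta$ depends differentiably on $\beta$ in the broken phase and provides an energy estimate for the derivative. Section~\ref{resp} contains the main step. We construct a Liapunov functional for the linearized problem which does not see the derivative of $\gamma$, and use it to bound the derivative of
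\begin{equation}\label{chi}
\chi(q):=\int_q^1\gamma(r)\,dr
\end{equation}
with respect to $\beta$. For $h=0$, the approximate scaling hypothesis of Parisi and Toulouse \cite{PT} predicts that $\partial_\beta\chi$ vanishes below $q_+$. We prove the weaker statement $|\beta\,\partial_\beta\chi|<\chi$, and deduce \eqref{res1} and \eqref{res2} from it in Section~\ref{mono}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Change of variables. Pointwise bounds.}\label{cv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The function $\Phi$ is non-negative, even and strictly convex in $x$, and its $x$-derivatives of positive order are bounded and continuous \cite{AC1}. We set
\[
y:=\Phi_x,\qquad a:=\Phi_{xx},\qquad D:=\frac1a\,\partial_x,\qquad u:=Da=\frac{a_x}{a}.
\]
For each $q$, the map $x\mapsto y$ is increasing from $\RR$ onto $(-1,1)$, and $D$ is the derivative with respect to $y$. As a function of $(q,y)$, the derivative $f=1/a$ of the inverse map solves
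\begin{equation}\label{main}
\partial_q f=\tfrac12\,\partial_y^2(1/f)+\gamma(q).
\end{equation}
Inverting a primitive in order to turn a drift into a term of order zero is a device used in \cite{CL} for the Smoluchowski-Poisson system. For the Parisi equation, the variable $y$ is used in \cite{L1}. We write all functions in terms of $(q,x)$ unless stated otherwise.

Let $X$ solve $dX_q=\gamma(q)\,y(q,X_q)\,dq+dB_q$ with $X_0=h$, where $B$ is a Brownian motion. Under an expectation, functions are evaluated at $(q,X_q)$. We denote by $p(q,\cdot)$ the even part of the density of $X_q$, and put
\[
\cL:=\partial_q+\tfrac12\partial_x^2+\gamma y\,\partial_x,\qquad \cM:=\cL+u\,\partial_x,\qquad A:=\EE a^3 .
\]
Differentiating \eqref{pde} gives $\cL y=0$, $\cL a=-\gamma a^2$ and $\cM u=-2\gamma au$. By It\^o's formula,
\begin{equation}\label{ito}
\frac{d}{dq}\EE[a\phi]=\EE\left[a\,\cM\phi-\gamma a^2\phi\right],
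\end{equation}
\begin{equation}\label{mom}
\frac{d}{dq}\EE y^2=\EE a^2,\qquad \frac{d}{dq}\EE a^2=\EE a_x^2-2\gamma A .
\end{equation}

We dispose of integrability questions once and for all. Since $X$ has a bounded drift, the Feynman-Kac formula shows that a linear equation for $\cL$ with bounded potential propagates bounds of the form $Ce^{-2\beta|x|}$ or $C(1+|x|)e^{-2\beta|x|}$ from its terminal value and source to its solution. It also gives $a\ge c\,e^{-2\beta|x|}$. By induction on $j$ we obtain $|\partial_x^ja|\le C_j\,a$, so that $u$ and its $x$-derivatives are bounded. Call $\psi$ \emph{admissible} if $|\partial_x^j\psi|\le C_j(1+|x|)e^{-2\beta|x|}$ for all $j\ge1$. By the same induction, a solution to $\cL\Psi=\phi$ is admissible if $\phi$ and the terminal value are, and then $D\Psi$ and its $x$-derivatives grow at most linearly. As $X$ has Gaussian tails, this justifies every use of \eqref{ito} below.

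Let $\cB$ be the set of $\beta>0$ for which $\mu_\beta$ is not a Dirac mass. We recall the following from \cite[Theorem~1.1]{L1} and \cite[Theorem~1.1]{L2}. The last assertion is the usual optimality condition, see \cite[Theorem~5]{AC1} and \cite[Section~2]{L2}.

\begin{pr}\label{struct}
For $\beta\in\cB$, the support of $\mu_\beta$ is an interval $[q_-,q_+]\subset[0,1)$, the point $q_+$ is an atom, and the restriction of $\gamma$ to $[q_-,q_+)$ extends to a smooth function on $[q_-,q_+]$. If $h>0$, then $q_->0$ and $\gamma(q_-)>0$. If $h=0$, then $q_-=0$, $\cB=(1,\infty)$, and $\mu_\beta=\delta_0$ for $\beta\le1$. For every $\beta>0$, one has $\EE y^2=q$ on the support of $\mu_\beta$.
\end{pr}

Until Section~\ref{mono} we assume that $\beta\in\cB$. Values at $q_\pm$ are understood as limits from within $(q_-,q_+)$. On $[q_+,1]$ we have $\Phi=\beta^{-1}\log\cosh(\beta x)+\beta(1-q)/2$. Thus, with $z:=\beta x$ and $S:=\cosh^{-2}z$,
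\begin{equation}\label{top}
y=\tanh z,\qquad a=\beta S=\beta(1-y^2),\qquad u=-2\beta y\qquad\mbox{at }\;q=q_+ .
\end{equation}
Proposition~\ref{struct} and \eqref{mom} imply that
\begin{equation}\label{marg}
\EE y^2=q,\qquad \EE a^2=1,\qquad \EE[a^2u^2]=2\gamma A\qquad\mbox{on }\;[q_-,q_+].
\end{equation}
Since $\EE a=\beta(1-q_+)$ at $q_+$ and $\gamma=0$ on $[0,q_-)$, we then infer from \eqref{ito} with $\phi=1$ that
\begin{equation}\label{Ea}
\EE a=\chi\qquad\mbox{on }\;[0,q_+].
\end{equation}

The next lemma rests on the inequalities (S1) and (S3) of \cite{L1}. Their proof is short when $\gamma$ is smooth, and we include it.

\begin{Le}\label{shape}
Let $Q:=-u_x/2-\gamma a$. On $[q_-,q_+]$, the functions $a$ and $|u|$ are non-decreasing in $q$ at fixed $y$. Moreover, for $x\ge0$,
\begin{equation}\label{sh}
a\le\beta,\qquad 2\gamma y\le -u\le2\beta y,\qquad au^2\le\beta^3,\qquad 0\le Q\le\beta(\beta-\gamma)+\frac{u^2}{8}.
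\end{equation}
\end{Le}

\noindent{\bf Proof.} Put $R:=-Q_x-uQ/2$, an odd function of $x$. Differentiating the equation for $u$, we find
\[
\cM Q=(2Q+\gamma a)Q-\gamma'a,\qquad \cM R=(5Q+\gamma a)R+\tfrac32\,u\,(Q^2+\gamma'a).
\]
At $q_+$ we have $Q=(\beta-\gamma)a$ and $R=-3uQ/2$. As $\gamma'\ge0$, the maximum principle gives $Q\ge0$, whence $-u\ge2\gamma y$ for $x\ge0$ by integration. The maximum principle on the half-line then gives $R\ge0$ for $x\ge0$.

At fixed $y$, the $q$-derivatives of $a$ and $D\sqrt a$ are $aQ$ and $-R/(2\sqrt a)$, by \eqref{main}. Hence $a$ and $|u|=2\sqrt a\,|D\sqrt a|$ are non-decreasing in $q$. Comparing with \eqref{top}, we get $a\le\beta(1-y^2)$, $|u|\le2\beta|y|$ and $au^2\le4\beta^3y^2(1-y^2)\le\beta^3$. The bound on $u$ also shows that $Q\le(\beta-\gamma)a$ at $x=0$. Finally, $(u^2/4+\gamma a-2Q)_x=2R\ge0$ and $a_x\le0$ for $x\ge0$, so that $Q\le Q(q,0)+u^2/8$. \qed

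\medskip

We turn to the law of $X$, for which we borrow two further results. The first is inequality (S4) of \cite[Sections~1.1 and~4]{L1}. The second is stated in \cite[Section~1.2, Step~2]{L2} and proved in Sections~3 and~5 of that paper. Both are written here in our normalization.

\begin{pr}\label{borrow}
(i) If $h=0$ and $0<q<q_+$, then $p\,e^{-\gamma\Phi}$ is log-concave in $x$.

(ii) Let $h>0$, $0<q<1$ and $\lambda:=(-u_x(q,0)/2)^{1/2}$. Then $\lambda>0$ and
\begin{equation}\label{prof}
2\lambda\tanh(\lambda x)\le-u(q,x)\le2\lambda^2x\qquad\mbox{for }\;x\ge0 .
\end{equation}
If in addition $\EE y^2\le q\,\EE a^2$, then $h<\lambda q$.
\end{pr}

We use (ii) only at $q=q_-$, and $\lambda$ henceforth denotes the corresponding value. Put $a_0:=a(q_-,0)$ and $b:=h/q_-$. By \eqref{marg}, \eqref{sh} and \eqref{prof}, we have at $q=q_-$ and for $x\ge0$
\begin{equation}\label{low}
b<\lambda\le\beta,\qquad e^{-\lambda^2x^2}\le\frac{a}{a_0}\le\frac{1}{\cosh^2(\lambda x)},\qquad a_0\le\frac{2\lambda}{\sqrt\pi},\qquad y\ge\tanh(\lambda x).
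\end{equation}
The last two inequalities use $\int_0^\infty a\,dx=1$ and, for the last one, the fact that $a\cosh^2(\lambda x)$ is non-increasing. Furthermore $X_{q_-}$ is Gaussian, so that
\begin{equation}\label{gauss}
p(q_-,x)=\frac{e^{-\tau^2/2}}{\sqrt{2\pi q_-}}\,\cosh(bx)\,e^{-x^2/(2q_-)},\qquad\tau:=\frac{h}{\sqrt{q_-}}=b\sqrt{q_-}.
\end{equation}

\begin{Le}\label{law}
The function $p(q_+,x)\cosh^{-3/5}(\beta x)$ is non-increasing for $x\ge0$, and
\begin{equation}\label{lawb}
\gamma\le\frac35\,\beta,\qquad \chi A\le\frac95\qquad\mbox{on }\;(q_-,q_+].
\end{equation}
\end{Le}

\noindent{\bf Proof.} Let $\hat\gamma:=\gamma$ if $h=0$ and $\hat\gamma:=\max\{\gamma,\lambda/2\}$ if $h>0$. We claim that
\begin{equation}\label{claim}
\frac{p_x}{p}\le\hat\gamma\,y\le-\frac u2\qquad\mbox{for }\;q_-<q\le q_+,\;\;x\ge0 .
\end{equation}
For $h=0$ this follows from Proposition~\ref{borrow}~(i), continuity at $q_+$, and \eqref{sh}. Let $h>0$. At $q_-$ we have $y\le\min\{1,2\lambda x/\sqrt\pi\}\le2\tanh(\lambda x)$, hence $-u\ge\lambda y$. By Lemma~\ref{shape} this persists up to $q_+$, and the second inequality in \eqref{claim} follows.

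We next check the first inequality at $q_-$. By \eqref{gauss},
\[
\frac{p_x}{p}=b\tanh(bx)-\frac{x}{q_-}\le b\,(1-\tau^{-2})\tanh(bx).
\]
As $\tanh(bx)\le y$, it is enough to show that $b(1-\tau^{-2})\le\lambda/2$. If this fails, then $\tau<\lambda\sqrt{q_-}<2(\tau-1/\tau)$, and in particular $\tau^2>2$. We bound the last two factors in \eqref{gauss} by $\cosh(\lambda x)$ and use \eqref{marg} and \eqref{low} to obtain
\[
1=\EE[1-y^2]+q_-\EE a^2\le\frac{e^{-\tau^2/2}}{\sqrt{2\pi}}\Big(\frac{\pi}{\lambda\sqrt{q_-}}+2\lambda\sqrt{q_-}\Big)\le\frac{4\tau e^{-\tau^2/2}}{\sqrt{2\pi}}\le\frac{4}{e\sqrt\pi}<1,
\]
a contradiction. Now $\partial_qp=p_{xx}/2-(\gamma yp)_x$, so that $\tilde p:=p\,e^{-\hat\gamma\Phi}$ solves
\[
\partial_q\tilde p=\tfrac12\tilde p_{xx}+(\hat\gamma-\gamma)\,y\,\tilde p_x+U\tilde p,\qquad U:=(\hat\gamma-\gamma)\big(a+\tfrac12\hat\gamma y^2\big)-\hat\gamma'\,\Phi .
\]
The function $U$ is bounded from above and $U_x=(\hat\gamma-\gamma)\,a\,(u+\hat\gamma y)-\hat\gamma'y\le0$ for $x\ge0$. The bounded function $\tilde p_x$ thus solves a linear parabolic equation on the half-line with the non-positive source $U_x\tilde p$. It vanishes at $x=0$ and is non-positive at $q_-$. It therefore remains non-positive, which proves \eqref{claim}.

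Let $m:=\gamma(q_+)/\beta\le 1$. If $m>1/2$, then $\hat\gamma(q_+)=m\beta$, and $p\cosh^{-m}z$ is non-increasing in $|z|$ at $q_+$. Comparing the weight $S^2p$ with $\cosh^{m-4}z$, we obtain $\EE S^3/\EE S^2\ge(4-m)/(5-m)$. On the other hand, \eqref{top} and \eqref{marg} give $m\,\EE S^3=2\,\EE[S^2(1-S)]$. Hence $m(4-m)\le2$, that is, $m\le2-\sqrt2$, as in \cite[Theorem~1.2]{L1}. In all cases $\hat\gamma(q_+)\le3\beta/5$, which yields the first two assertions.

Finally, fix $q$ and let $\varrho:=(a/a(q,0))^{1/2}$. Under the probability $\phi\mapsto\overline\phi:=\EE[a\phi]/\chi$, the variable $\varrho$ has a density on $(0,1)$ proportional to $\sqrt a\,p/|u|$. This density is a non-decreasing function of $\varrho$, by \eqref{claim} and $u_x\le0$. Since
\[
\int_c^1(5\varrho^4-6\varrho^2+1)\,d\varrho=-c\,(1-c^2)^2\le0\qquad\mbox{for }\;c\in[0,1],
\]
we get $5\,\overline{\varrho^4}\le6\,\overline{\varrho^2}-1\le9\,\big(\overline{\varrho^2}\big)^2$. By \eqref{marg}, $\overline{\varrho^4}/\big(\overline{\varrho^2}\big)^2=\chi A$. \qed

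%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differentiability.}\label{diff}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Put $L:=q_+-q_-$ and $g(t):=\gamma(q_-+Lt)$ for $t\in[0,1]$.

\begin{pr}\label{C1}
The maps $\beta\mapsto\mu_\beta$ (for the weak topology) and $\beta\mapsto q_+$ are continuous on $(0,\infty)$. The set $\cB$ is open, and $\beta\mapsto(q_-,q_+,g)$ is of class $C^1$ from $\cB$ to $\RR^2\times C([0,1])$.
\end{pr}

\noindent{\bf Proof of Proposition~\ref{C1}.} The functional \eqref{func} is jointly continuous in $(\beta,\mu)$ and has a unique minimizer. Hence $\mu_\beta$ is continuous and $\cB$ is open. By \eqref{lawb}, the distribution function of $\mu_\beta$ is at most $3/5$ below $q_+$ and equals $1$ from $q_+$ on, so $q_+$ is continuous as well.

Let $\beta_n\to\beta\in\cB$. The functions $\EE y^2$, $\EE a_x^2$ and $A$ then converge uniformly in $q$, by the stability of \eqref{pde} (see \cite{AC1} and \cite[Section~2]{L1}). Suppose that $h>0$ and let $q'$ be a limit point of $q_-(\beta_n)$. Then $q'=\EE y^2\ge y(0,h)^2>0$. By \eqref{marg}, the masses of the atoms at $q_-(\beta_n)$ converge along a subsequence to the value of $\EE a_x^2/(2\beta A)$ at $q'$, which is positive. Thus $q'$ is an atom of $\mu_\beta$ with no mass below it, that is, $q'=q_-(\beta)$. So $q_-$ is continuous, and so is $g$ by \eqref{marg}.

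We now apply the implicit function theorem. Let $\theta=(\beta,q_-,q_+,g)$ vary freely near a given Parisi point, $q_-=0$ being frozen if $h=0$. Define $\gamma$ by $0$ on $[0,q_-)$, by $g((q-q_-)/L)$ on $[q_-,q_+)$ and by $\beta$ on $[q_+,1]$, and set
\[
\cG(\theta)(t):=\EE y^2-q\qquad\mbox{at }\;q=q_-+Lt,\quad t\in[0,1].
\]
In the variables $t$ and $\xi=x/\sqrt L$, the function $y$ solves the Burgers equation
\[
y_t+\tfrac12y_{\xi\xi}+\sqrt L\,g\,yy_\xi=0,\qquad y(1,\xi)=\tanh(\beta\sqrt L\,\xi),
\]
on a fixed interval. By Duhamel's formula, $y$ and its $\xi$-derivatives depend smoothly on $\theta$ in the uniform norm. The process $X/\sqrt L$ solves an integral equation with additive noise and Gaussian initial value, which can be differentiated pathwise with respect to $\theta$. Consequently $\EE y^2$, $\EE a^2$, $\EE a_x^2$ and $A$ are $C^1$ functions of $\theta$ with values in $C([0,1])$. By It\^o's formula they are Lipschitz in $t$, locally uniformly in $\theta$. They are therefore compact maps, and so are their differentials.

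In view of \eqref{mom}, $\cG$ is of class $C^1$ with values in $C^2([0,1])$, or in the subspace $\{\cG(0)=0\}$ if $h=0$, and $\cG''=L^2(\EE a_x^2-2gA)$. Identify $\cG$ with $(\cG(0),\cG'(0),\cG'')$. Its differential with respect to $(q_-,q_+,g)$ is a compact perturbation of $\dot g\mapsto-2L^2A\dot g$, hence a Fredholm operator of index zero. Since $\cG$ vanishes at Parisi points and these depend continuously on $\beta$, it only remains to prove that this operator is injective.

For later use we consider, more generally, a direction $(\dot\beta,\dot q_-,\dot q_+,\dot g)$ in the kernel of $d\cG$ with $\dot\beta=\varepsilon\beta$, $\varepsilon\in\{0,1\}$. A dot denotes the derivative in this direction at fixed $(q,x)$. The derivative of $\gamma$ on $[0,q_+)$ is the measure
\[
\nu:=\dot\gamma\,\mathbf 1_{(q_-,q_+)}\,dq-\gamma(q_-)\,\dot q_-\,\delta_{q_-},
\]
where $\dot\gamma$ is continuous on $[q_-,q_+]$ because $\gamma$ is smooth there. Introduce the entropy $s:=\log(2\cosh z)-z\tanh z$. Up to an irrelevant constant, $w:=\dot\Phi$ is the even and admissible solution to
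\begin{equation}\label{lin}
\cL w=-\tfrac12\,\nu\,y^2,\qquad w(q_+)=-\frac{\varepsilon}{\beta}\,s-\tfrac12\big(\beta-\gamma(q_+)\big)\,\dot q_+\,y^2 .
\end{equation}
It may have a jump at $q_-$, due to the atom of $\nu$. We put $H:=Dw$ and $\ell:=H_x$, so that $\ell$ is the derivative of $\log a$ at fixed $y$. Differentiating \eqref{lin}, we get
\begin{equation}\label{ell}
\cM H=-\nu\,y,\qquad \cM\ell=(2Q+\gamma a)\,\ell-\nu\,a .
\end{equation}

For $q\le q_+$, consider the non-negative bilinear form
\[
\langle\Psi_1,\Psi_2\rangle_q:=(a\,D\Psi_1\,D\Psi_2)(0,h)+\int_0^q\EE\left[a\,(D\Psi_1)_x\,(D\Psi_2)_x\right]dr
\]
and its seminorm $\|\cdot\|_q$. Given an admissible function $\psi(x)$, let $\Psi$ solve $\cL\Psi=0$ on $[0,q]$ with $\Psi(q)=\psi$, and define
\[
\Lambda_q(\psi):=\langle w,\Psi\rangle_q,\qquad \cD_q(\psi):=\EE\left[a\,(D\psi)^2\right]+\gamma(q)\,\EE\psi^2 .
\]

\begin{Le}\label{linresp}
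For $q\in[0,q_+)\setminus\{q_-\}$ and $n=1,2$,
\begin{equation}\label{var}
(\EE y^2)^{\textstyle\cdot}=\Lambda_q(y^2),\qquad(\EE a^n)^{\textstyle\cdot}=n\,\EE[a^n\ell]+\Lambda_q(a^n).
\end{equation}
For $q\in[q_-,q_+]$ and every admissible $\psi$,
\begin{equation}\label{CS}
\Lambda_q(y^2)=0,\qquad\Lambda_q(\psi)^2\le\|w\|_q^2\;\cD_q(\psi).
\end{equation}
Finally,
\begin{equation}\label{energy}
\beta^2\,\|w\|_{q_+}^2\le\varepsilon\,\cD_{q_+}\big(s-\tfrac67S\big).
\end{equation}
\end{Le}

\noindent{\bf Proof of Lemma~\ref{linresp}.} We have $\cM(D\Psi)=0$. Taking $\phi=H\,D\Psi$ in \eqref{ito} and using \eqref{ell}, we find
\begin{equation}\label{Lam}
\Lambda_q(\psi)=\EE[H\psi_x]+\int_0^q\gamma\,\EE[w_x\Psi_x]\,dr+\int_0^q\EE[y\Psi_x]\,\nu(dr).
\end{equation}
It\^o's formula for $\Psi$ along the perturbed process shows that the sum of the two integrals is the derivative of $\EE\psi(X_q)$ with $\psi$ frozen. Since $\dot y=Hy_x$ and $\dot a=Ha_x+a\ell$, \eqref{var} follows. Now $\EE y^2-q$ vanishes on $[q_-,q_+]$ at the Parisi point, and our direction lies in the kernel of $d\cG$. Hence $\Lambda_q(y^2)=0$ on $(q_-,q_+)$, and at the endpoints by continuity.

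Taking $\phi=(D\Psi)^2$ in \eqref{ito} gives
\begin{equation}\label{norm}
\|\Psi\|_q^2=\EE\left[a\,(D\psi)^2\right]+\int_0^q\gamma\,\EE\Psi_x^2\,dr .
\end{equation}
As $\gamma$ is non-decreasing and $\int_0^q\EE\Psi_x^2\,dr$ is the variance of $\psi(X_q)$, the right-hand side is at most $\cD_q(\psi)$. The Cauchy-Schwarz inequality completes the proof of \eqref{CS}.

Applying Duhamel's formula for \eqref{lin} to one of the two arguments of $\langle w,w\rangle_{q_+}$, we obtain
\[
\|w\|_{q_+}^2=\Lambda_{q_+}(w(q_+))+\frac12\int\Lambda_q(y^2)\,\nu(dq)=-\frac{\varepsilon}{\beta}\,\Lambda_{q_+}\big(s-\tfrac67S\big),
\]
because $\nu$ is carried by $[q_-,q_+]$ and $S=1-y^2$ at $q_+$. Thus \eqref{energy} follows from \eqref{CS}. \qed

\medskip

To finish the proof of Proposition~\ref{C1}, let $\varepsilon=0$. Then $\ell\equiv0$ by \eqref{energy}, hence $\nu=0$ by \eqref{ell}. This gives $\dot\gamma=0$ and $\dot q_-=0$. Also $\ell(q_+)=-(\beta-\gamma(q_+))\,\dot q_+\,a$ by \eqref{lin}, so that $\dot q_+=0$ and finally $\dot g=0$. \qed

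%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The response to a change of temperature.}\label{resp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The estimate \eqref{energy} controls $\ell$ only on average over $q$. We now turn it into a pointwise bound on the derivative of $\chi$. All that matters in the constant below is that it is smaller than one.

\begin{theo}\label{bound}
Let $h\ge0$, $\beta\in\cB$ and $q\in[0,q_+)\setminus\{q_-\}$. Then
\begin{equation}\label{key}
\big|\beta\,\partial_\beta\chi(q)\big|^2\le\frac{99}{100}\,\chi(q)\,\chi(q_+).
\end{equation}
\end{theo}

\noindent{\bf Proof of Theorem~\ref{bound}.} We use the notation of Section~\ref{diff} for the derivative $\beta\,\partial_\beta$ along the curve of Parisi points, so that $\varepsilon=1$. The difficulty is that the source $\dot\gamma\,a$ in \eqref{ell} is unknown. We remove it by projection, setting on $[q_-,q_+]$
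\[
c:=\frac{\EE[a^2\ell]}{A},\qquad v:=\ell-ca,\qquad V:=\EE[av^2],\qquad W:=c^2A .
\]
Then $\EE[a^2v]=0$ and $\EE[a\ell^2]=V+W$, and $V$ is the minimum of $\EE[a(\ell-c'a)^2]$ over $c'\in\RR$.

\begin{Le}\label{Liap}
The function
\[
J(q):=V(q)+2\beta^2\,\|w\|_q^2
\]
is non-decreasing on $[q_-,q_+]$.
\end{Le}

\noindent{\bf Proof of Lemma~\ref{Liap}.} Since $\cM a=a(u^2-\gamma a)$, it follows from \eqref{ell} that
\[
\cM v=(2Q+\gamma a)\,v+ca\,(2Q+2\gamma a-u^2)-\Big(\dot\gamma+\frac{dc}{dq}\Big)\,a .
\]
We take $\phi=v^2$ in \eqref{ito}. The last term drops out because $\EE[a^2v]=0$, and
\[
V'=\EE\left[av_x^2+\gamma a^2v^2\right]+4\,\EE\left[Qa\,(v^2+cav)\right]+2c\,\EE\left[a^2v\,\big(\gamma(2a-\beta)-u^2\big)\right],
\]
where the same orthogonality has allowed us to insert the constant $-\gamma\beta$. Write $m:=\gamma(q)/\beta$. By \eqref{marg} and \eqref{sh},
\[
\EE[Qa^3]\le\beta^2\Big(1-\frac{3m}{4}\Big)A,\qquad\EE[a^3u^4]\le2m\beta^4A,\qquad|\gamma(2a-\beta)|\le m\beta^2 .
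\]
Using $4(v^2+cav)\ge-c^2a^2$ and the Cauchy-Schwarz and Young inequalities, we arrive at
\begin{eqnarray*}
-\frac{V'}{\beta^2}&\le&\Big(1-\frac{3m}{4}\Big)W+2\big(m+\sqrt{2m}\big)\sqrt{VW}\\
&\le&2V+\Big(1+\frac m4+\sqrt2\,m^{3/2}+\frac{m^2}{2}\Big)W .
\end{eqnarray*}
By \eqref{lawb} we have $m\le3/5$, so the last bracket is at most $1+0.15+0.66+0.18<2$. Hence $-V'\le2\beta^2\,\EE[a\ell^2]$, which means $J'\ge0$. \qed

\medskip

It thus suffices to estimate $J$ at $q_+$, where $\Phi$ is explicit.

\begin{Le}\label{end}
We have $J(q_+)\le\frac{18}{25}\,\chi(q_+)$.
\end{Le}

\noindent{\bf Proof of Lemma~\ref{end}.} Everything is evaluated at $q_+$. We have $Ds=-z$ and $DS=-2y$. By \eqref{lin}, $\ell-1$ is therefore a multiple of $a$. The minimizing property of $V$, \eqref{energy} and \eqref{lawb} give
\begin{equation}\label{three}
J(q_+)\le\EE[a\,F_1]+\EE[a\,F_2]+\frac{6\beta}{5}\,\EE\big(s-\tfrac67S\big)^2,
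\end{equation}
with
\[
F_1:=\big(1-\tfrac{22}{17}S\big)^2,\qquad F_2:=2\,\big(z-\tfrac{12}{7}y\big)^2 .
\]

Let $\pi_0$ be the probability on $\RR$ with density proportional to $\cosh^{-7/5}z$. By Lemma~\ref{law}, for even $F$ we have $\EE[aF]=\chi\,\pi_0(\omega F)$, where $\omega\ge0$ is non-increasing in $|z|$ and $\pi_0(\omega)=1$. Suppose that $\pi_0(F)\le K$ and that $\{F\le K\}$ is an interval $[-z_0,z_0]$. Then
\begin{equation}\label{cheb}
\EE[a(F-K)]\le\chi\,\omega(z_0)\,\pi_0(F-K)\le0 .
\end{equation}
Integration by parts yields
\[
\pi_0(S)=\frac{7}{12},\qquad\pi_0(S^2)=\frac{7}{12}\cdot\frac{17}{22},\qquad\pi_0(y^2)=\frac{5}{12},\qquad\pi_0(zy)=\frac57 .
\]
Under $\pi_0$, the variable $(1+y)/2$ has the Beta$(7/10,7/10)$ law and $2z$ is its logit. Therefore
\[
2\,\pi_0(z^2)=\sum_{j\ge0}\Big(j+\frac{7}{10}\Big)^{-2}\le\frac{100}{49}+\frac{100}{289}+\int_{11/5}^\infty\frac{dr}{r^2},
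\]
by convexity of $r^{-2}$. It follows that
\[
\pi_0(F_1)=\frac{25}{102}<\frac14,\qquad\pi_0(F_2)=2\,\pi_0(z^2)-\frac{120}{49}\le\frac{100}{289}+\frac{5}{11}-\frac{20}{49}<0.395 .
\]
The set $\{F_1\le1/4\}$ is the interval $\{S\ge17/44\}$. For $z\ge0$, the function $z-12y/7$ is convex and vanishes at $0$, so it is increasing where it is positive. Where it is negative, the inequality $z\ge y+y^3/3$ gives $F_2\le\frac89(5/7)^3<1/3$. Thus $\{F_2\le0.395\}$ is an interval too. By \eqref{cheb}, the first two terms of \eqref{three} are at most $0.25\,\chi$ and $0.395\,\chi$.

For the third term we use the bounds $S\log2\le s\le S^{1/\log4}\log2$ on the binary entropy \cite{To}. As $1/\log4>2/3$, they imply
\[
-\frac14<\log2-\frac67\le\frac{s-\frac67S}{\sqrt S}\le\max_{r\ge0}\Big(\frac{7}{10}\,r-\frac67\,r^3\Big)=\frac{49}{90\sqrt5}<\frac14 .
\]
The third term is then at most $\frac{3}{40}\,\EE[\beta S]=0.075\,\chi$, and the three bounds add up to $0.72\,\chi$. \qed

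\medskip

We can now prove \eqref{key} for $q\in(q_-,q_+)$. Differentiating the identities $\EE a=\chi$ and $\EE a^2=1$ by means of \eqref{var}, we obtain
\[
\dot\chi=\EE\Big[a\Big(1-\frac aA\Big)\ell\Big]+\Lambda_q(\psi),\qquad\psi:=a-\frac{a^2}{2A}.
\]
In the first term $\ell$ may be replaced by $v$, because $\EE[a^2(1-a/A)]=0$. By \eqref{lawb} we have $1/A\ge5\chi/9$, and hence
\[
\EE\Big[a\Big(1-\frac aA\Big)^2\Big]=\chi-\frac1A\le\frac49\,\chi .
\]
Next, $D\psi=u\,(1-a/A)$ and $\EE\psi^2=\EE a^4/(4A^2)\le\beta/(4A)$. Together with \eqref{sh} and \eqref{lawb}, this gives
\[
\cD_q(\psi)\le4\beta^2\Big(\chi-\frac1A\Big)+\frac{3\beta^2}{20A}\le\frac{67}{36}\,\beta^2\chi .
\]
We conclude from \eqref{CS}, the Cauchy-Schwarz inequality and Lemmas~\ref{Liap} and~\ref{end} that
\[
\dot\chi^2\le\chi\left(\frac23\sqrt V+\sqrt{\frac{67}{72}}\,\sqrt{2\beta^2\|w\|_q^2}\right)^2\le\frac{11}{8}\,\chi\,J(q)\le\frac{99}{100}\,\chi(q)\,\chi(q_+).
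\]

There remains the case $h>0$ and $q<q_-$. On $[0,q_-)$ the function $\chi$ is constant, $\cL w=0$, and the law of $X_q$ does not depend on $\beta$. Thus $\dot\chi=\EE w_{xx}$ by \eqref{Ea}. We let $q$ increase to $q_-$, and in the rest of the proof $H$ stands for its limit from the left at $q_-$. By \eqref{CS}, \eqref{Lam} and \eqref{norm},
\[
\EE[aHy]=\tfrac12\Lambda_{q_-}(y^2)=0,\qquad\EE[aH^2]=\|w\|_{q_-}^2\le\frac{J(q_+)}{2\beta^2}.
\]
Since $w_{xx}=(aH)_x$ is even, an integration by parts against \eqref{gauss} leads to
\[
\dot\chi=-\EE[aH\zeta],\qquad\zeta(x):=b\tanh(bx)-\frac{1}{q_-}\Big(x-\frac{y}{a_0}\Big).
\]
For $x\ge0$, \eqref{low} gives $0\le1-a/a_0\le\lambda x$, and so $0\le x-y/a_0\le\lambda x^2/2$. The two terms in $\zeta$ have opposite signs, whence $\zeta^2\le\beta^2\big(1+x^4/(4q_-^2)\big)$. Moreover $a\cosh(bx)$ is non-increasing in $|x|$ by \eqref{prof} and $b<\lambda$, so that $\EE[aX^4]\le3q_-^2\chi$ by \eqref{gauss}. Therefore
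\[
\dot\chi^2\le\frac74\,\beta^2\chi\;\frac{J(q_+)}{2\beta^2}\le\frac{63}{100}\,\chi(q)\,\chi(q_+),
\]
and Theorem~\ref{bound} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monotonicity.}\label{mono}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We finally integrate \eqref{key} and join the two phases. No information on the shape of $\cB$ is needed for this.

\begin{theo}\label{monot}
Let $h\ge0$ and $0<\beta<\beta'$, with $\beta'>1$ if $h=0$. Then $q_+(\beta)<q_+(\beta')$, and
\begin{equation}\label{stop}
\int(r-q)_+\,\mu_\beta(dr)<\int(r-q)_+\,\mu_{\beta'}(dr)\qquad\mbox{for }\;0\le q<q_+(\beta').
\end{equation}
Consequently $\int F\,d\mu_\beta\le\int F\,d\mu_{\beta'}$ for every non-decreasing convex function $F$ on $[0,1]$, with strict inequality unless $F$ is constant on $[0,q_+(\beta')]$.
\end{theo}

\noindent{\bf Proof of Theorem~\ref{monot}.} Denote the left-hand side of \eqref{stop} by $P(\beta,q)$. Then $P=1-q-\chi/\beta$, and $P$ is continuous by Proposition~\ref{C1}.

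Let first $\beta\in\cB$. We differentiate $\chi(q)=\beta(1-q_+)+\int_q^{q_+}\gamma\,dr$ and let $q$ increase to $q_+$, which gives
\[
\lim_{q\uparrow q_+}\beta\,\partial_\beta\chi(q)=\chi(q_+)-\beta\,\big(\beta-\gamma(q_+)\big)\,\frac{dq_+}{d\beta}.
\]
By \eqref{key}, the left-hand side is smaller than $\chi(q_+)$. Hence $dq_+/d\beta>0$. Next, $P$ is locally Lipschitz on $\cB\times[0,1]$ and vanishes for $q\ge q_+$. Since $\chi(q)\ge\chi(q_+)$, \eqref{key} also shows that
\[
\partial_\beta P=\frac{\chi-\beta\,\partial_\beta\chi}{\beta^2}\ge\frac{\chi}{200\,\beta^2}\qquad\mbox{for }\;q<q_+,\;\;q\ne q_- .
\]
The graphs of $q_\pm$ are null sets. By Fubini's theorem and continuity, on the closure of each connected component of $\cB$ the function $P(\cdot,q)$ is thus non-decreasing for every $q$, and strictly increasing where $q<q_+$. On the same set $q_+$ is strictly increasing.

Let now $\beta\notin\cB$, so that $\mu_\beta=\delta_{q_+}$. If $h=0$, this means $\beta\le1$ and $q_+=0$. If $h>0$, Proposition~\ref{struct} gives
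\[
\frac{1}{q_+}\,\EE\tanh^2\big(\beta(h+\sqrt{q_+}\,G)\big)=1,
\]
with $G$ a standard Gaussian variable. The left-hand side is strictly increasing in $\beta$. By the Lata\l a-Guerra lemma \cite[Proposition~A.14.1]{Ta11}, it is strictly decreasing in $q_+$. Hence $q_+$ is strictly increasing on the complement of $\cB$, and $P(\cdot,q)=(q_+-q)_+$ is non-decreasing there.

If $[\beta,\beta']\subset\cB$, the first step applies directly. Otherwise, let $\beta_1\le\beta_2$ be the smallest and the largest point of $[\beta,\beta']\setminus\cB$. We use the first step on $[\beta,\beta_1]$ and $[\beta_2,\beta']$, and the second step for the pair $\beta_1,\beta_2$. This shows that $q_+(\beta)<q_+(\beta')$ and that $P(\cdot,q)$ is non-decreasing on $(0,\infty)$. If $q<q_+(\beta')$, then $q<q_+$ on a left neighbourhood of $\beta'$. This neighbourhood contains an interval lying either in $\cB$ or in its complement, and $P(\cdot,q)$ is strictly increasing on that interval. This proves \eqref{stop}.

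The last assertion follows on writing $F(r)=F(0)+\int(r-q)_+\,\eta(dq)$ on $[0,1)$, with $\eta$ a non-negative measure. \qed

\begin{Rem}
Monotonicity for the usual stochastic order would require in addition the pointwise bound $\beta\,\partial_\beta\gamma\le\gamma$ on $(q_-,q_+)$, as well as the monotonicity of $q_-$ when $h>0$. Theorem~\ref{bound} provides these only in integrated form, and we leave that question open.
\end{Rem}

\end{document}
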